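\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cost}[3]{\mathcal{C}_{#1}(#2,#3)}
\newcommand{\Step}[2]{\smallskip\noindent\underline{Step #1:} \emph{#2}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The optimal contraction estimate for general transportation costs
and Fokker-Planck equations with monotone drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best contraction estimate for transportation costs along
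probability solutions of Fokker-Planck equations in $\Rd$ with a
$\lambda$-monotone drift. For every nondecreasing cost the worst case is the
one-dimensional Ornstein-Uhlenbeck equation. No summability, growth or
continuity assumption is needed, and for continuous strictly increasing costs
we identify the drifts that give equality. The estimate follows from a pathwise
comparison: every coupling of two Ornstein-Uhlenbeck processes, adapted or not,
is matched by a coupling of the two diffusions whose distance is no larger at
any time. For suitable costs the resulting bound is strictly better than
anything that co-adapted couplings can give. The proof combines a two-point
isoperimetric inequality, a Gaussian rearrangement of Kantorovich potentials,
and an ordering result for couplings of Brownian motions.
\end{abstract}

\section{Introduction}

We look for the best possible bound on the transportation cost between two
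solutions of the Fokker-Planck equation
\begin{equation}\label{eq:FP}
  \partial_t\rho-\Delta\rho-\nabla\cdot(\rho B)=0\quad\text{in }\Rd\times(0,+\infty),
\end{equation}
whose drift $B:\Rd\to\Rd$ is a Borel map satisfying, for some $\lambda\in\R$,
\begin{equation}\label{eq:mono}
  \langle B(x)-B(y),x-y\rangle\ge\lambda|x-y|^2\quad\text{for all }x,y\in\Rd.
\end{equation}
Such a map is locally bounded \cite[Prop.~2.9]{Brezis}, and nothing more will be
asked of it. Writing $L:=\Delta-B\cdot\nabla$, we call \emph{solution} any weakly
continuous curve $(\rho_t)_{t\ge0}$ of probability measures with
\begin{equation}\label{eq:weak}
  \int_0^{+\infty}\!\!\int_\Rd(\partial_t\zeta+L\zeta)\dd\rho_t\dd t=0
  \quad\text{for all }\zeta\in C_c^\infty(\Rd\times(0,+\infty)).
\end{equation}
A \emph{cost} is any nondecreasing function $h:[0,+\infty)\to[0,+\infty]$, and
\[
  \Cost h{\rho^1}{\rho^2}:=\inf\Big\{\int h(|x_1-x_2|)\dd\omega(x_1,x_2):
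  \ \omega\text{ is a coupling of }\rho^1,\rho^2\Big\}.
\]

\paragraph{Estimates that only use the drift.}
For gradient drifts, contraction of the quadratic Wasserstein distance belongs to
the theory of gradient flows \cite{AGS}. The general case was treated by
\textsc{Natile}, \textsc{Peletier} and \textsc{Savar\'e} \cite{NPS}. Using
Kantorovich duality and a doubling of variables, they proved
\begin{equation}\label{eq:NPS}
  \Cost{h_{\lambda t}}{\rho^1_t}{\rho^2_t}\le\Cost h{\rho^1_0}{\rho^2_0},
  \qquad h_{\lambda t}(r):=h(\e^{\lambda t}r),
\end{equation}
for finite continuous costs with $h(0)=0$ and for solutions satisfying
\begin{equation}\label{eq:summ}
  \int_{t_0}^{t_1}\!\!\int_\Rd|B(x)-\lambda x|\dd\rho_t\dd t<+\infty
  \quad\text{whenever }0<t_0<t_1<+\infty.
\end{equation}
\textsc{Manita} \cite{Manita} extended their method to pairs of different drifts,
and \textsc{Fournier} and \textsc{Perthame} \cite{FP} gave a coupling approach to
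estimates of this kind. In terms of the diffusion
\begin{equation}\label{eq:SDE}
  \mathrm dX_t=-B(X_t)\dd t+\sqrt2\dd W_t,
\end{equation}
inequality \eqref{eq:NPS} corresponds to driving two copies of $X$ with the same
noise; see \cite{Sturm} for a pathwise version in metric measure spaces. It takes
no advantage of the Laplacian.

\paragraph{Estimates that use the diffusion.}
For concave costs one does better with the reflection coupling of
\textsc{Lindvall} and \textsc{Rogers} \cite{LR}, which for Brownian motion is
optimal \cite{HS}. It underlies the contraction rates of \textsc{Eberle}
\cite{Eberle} and their analytic counterpart by \textsc{Porretta}
\cite{Porretta}. The result closest to ours is due to \textsc{Kuwada} and
\textsc{Sturm} \cite{KS}. For $C^1$ drifts, and on manifolds, they found a sharp
estimate for a time-dependent concave cost, given by the total variation
between two heat distributions of a model space. The synchronous and the
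reflection coupling are both \emph{co-adapted}: the two noises are Brownian
motions in a common filtration. We shall see that for costs which are neither
convex nor concave this class of couplings can be too small.

\paragraph{Main result: the optimal estimate for every cost.}
For $t>0$ and a cost $h$ we set
\begin{equation}\label{eq:G}
  \sigma_t^2:=2\int_0^t\e^{-2\lambda s}\dd s,\qquad
  G_th(r):=\inf_{Z,Z'}\E\,h\big(|\e^{-\lambda t}r+\sigma_t(Z-Z')|\big),\quad r\ge0,
\end{equation}
where the infimum runs over all pairs of standard real Gaussian variables, with
arbitrary joint law. Thus $G_th(r)$ is the transportation cost at time $t$
between the solutions of the one-dimensional equation with drift $\lambda x$
starting from $\delta_r$ and $\delta_0$.

\begin{theorem}\label{thm:main}
For every cost $h$ and every $t>0$ the function $G_th$ is nondecreasing, and any
two solutions of \eqref{eq:FP} satisfy
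\begin{equation}\label{eq:main}
  \Cost h{\rho^1_t}{\rho^2_t}\le\Cost{G_th}{\rho^1_0}{\rho^2_0}.
\end{equation}
Equality holds if $B(x)=\lambda x$ and $\rho^1_0,\rho^2_0$ are Dirac masses.
Consequently, in each dimension, a cost $k$ satisfies
$\Cost h{\rho^1_t}{\rho^2_t}\le\Cost k{\rho^1_0}{\rho^2_0}$ for all
$\lambda$-monotone drifts and all solutions if and only if $k\ge G_th$.
\end{theorem}

The earlier estimates correspond to two special cases.

\begin{cor}\label{cor:main}
Let $t>0$ and let $h$ be a cost.
\begin{enumerate}
\item[a)] We have $G_th(r)\le h(\e^{-\lambda t}r)$. Hence \eqref{eq:NPS} holds for
  all costs and all solutions, without \eqref{eq:summ}.
\item[b)] If $h$ is finite and continuous, then $G_th(r)=h(\e^{-\lambda t}r)$ for
  all $r$ if and only if $h$ is convex. Thus \eqref{eq:main} strictly improves
  \eqref{eq:NPS} for every nonconvex such cost.
\item[c)] If $h$ is finite and concave with $h(0)=0$, and $g_t$ is the density of
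  $\sigma_tZ$, then
  \[
    G_th(r)=\int_0^{+\infty}h(2u)\big(g_t(u-m/2)-g_t(u+m/2)\big)\dd u,
    \qquad m:=\e^{-\lambda t}r.
  \]
\end{enumerate}
\end{cor}

The value in c) is the one given by the reflection coupling; for
$h=\mathbf 1_{(0,+\infty)}$ we recover the dimension-free total variation bound of
\cite{KS}. We can also describe the extremal drifts. Up to a rotation, they
are those with an Ornstein-Uhlenbeck factor.

\begin{theorem}\label{thm:rigid}
Let $h$ be a finite, continuous and strictly increasing cost, let $t>0$, and let
$\rho^j_0=\delta_{x_j}$ with $x_1\ne x_2$. Equality holds in \eqref{eq:main} if and
only if there are a linear subspace $E\ni x_1-x_2$, a skew-symmetric map
$J:E\to E$ and a vector $v_0\in E$ such that
\begin{equation}\label{eq:split}
  \Pi B(x)=(\lambda I+J)\Pi x+v_0\quad\text{for a.e.\ }x\in\Rd,
\end{equation}
where $\Pi$ is the orthogonal projection onto $E$. If no subspace $E\neq\{0\}$ has
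this property, then \eqref{eq:main} is strict for all initial data
$\rho^1_0\ne\rho^2_0$ for which its right-hand side is finite.
\end{theorem}

\paragraph{A comparison between couplings of paths.}
Theorem \ref{thm:main} is the fixed-time form of a statement about whole
trajectories. By an \emph{Ornstein-Uhlenbeck process} we mean a process with the
law of \eqref{eq:SDE} for $d=1$ and $B(x)=\lambda x$.

\begin{theorem}\label{thm:path}
Suppose that $\rho^1_0,\rho^2_0\in\PP(\Rd)$ have a coupling concentrated on
$\{|x_1-x_2|\le r\}$. Let $\xi,\eta$ be Ornstein-Uhlenbeck processes with
$\xi_0=r$, $\eta_0=0$ and with an arbitrary joint law. On an extension of their
probability space there are processes $X^1,X^2$, each having the law of the
diffusion \eqref{eq:SDE} with initial distribution $\rho^j_0$, such that almost
surely
\begin{equation}\label{eq:path}
  |X^1_t-X^2_t|\le(\xi_t-\eta_t)^+\quad\text{for all }t\ge0.
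\end{equation}
\end{theorem}

The point is that $(\xi,\eta)$ need not be co-adapted. The next two statements
show that this is a real gain, for paths as well as at a fixed time.

\begin{cor}\label{cor:meet}
Let $\lambda\ge0$ and $r=|x_1-x_2|>0$. The diffusions starting from $x_1$ and $x_2$
can be coupled so that, almost surely, $X^1_t=X^2_t$ for at least one of the two
times $t=r^2$ and $t=3r^2$.
\end{cor}

\begin{prop}\label{prop:gap}
Let $B=0$, $\lambda=0$, $t>0$, $|x_1-x_2|=\pi$, and consider the increasing
Lipschitz cost
\[
  h(r):=2r+|\sin r|+\e^{-4t}(\pi-|r-\pi|).
\]
Every co-adapted coupling of the diffusions starting from $x_1,x_2$ satisfies
$\E\,h(|X^1_t-X^2_t|)\ge h(\pi)$, whereas $G_th(\pi)<h(\pi)$.
\end{prop}

\paragraph{Strategy of the proof: isoperimetry and rearrangement of potentials.}
As in \cite{NPS} we work on the dual side. Instead of propagating the constraint
on a pair of Kantorovich potentials, we control all their level sets at once.
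Let $P_t(x,\cdot)$ be the transition probabilities of \eqref{eq:SDE}, let $\gamma$
be the standard Gaussian measure on $\R$, and let
$\Phi:[-\infty,+\infty]\to[0,1]$ be its distribution function. We write
$A^R:=\{x:\operatorname{dist}(x,A)\le R\}$.

\begin{theorem}\label{thm:iso}
For all $x,y\in\Rd$, $t>0$, $R\ge0$ and every nonempty compact set $A\subset\Rd$,
\begin{equation}\label{eq:iso}
  \Phi^{-1}\big(P_t(y,A^R)\big)\ge\Phi^{-1}\big(P_t(x,A)\big)
  +\frac{R-\e^{-\lambda t}|x-y|}{\sigma_t}.
\end{equation}
\end{theorem}

For smooth gradient drifts \eqref{eq:iso} is known: it is the combination of two
inequalities of \textsc{Bakry} and \textsc{Ledoux} \cite{BL}, namely (18) and (19)
in \cite{BGL}. \textsc{Bakry}, \textsc{Gentil} and \textsc{Ledoux} \cite{BGL}
applied the case $R=\e^{-\lambda t}|x-y|$ to level sets of potentials, and
deduced Wasserstein contraction. We give a direct proof for rough non-gradient
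drifts, which joins the doubling of variables of \cite{NPS} to the maximum
principle for $\Phi^{-1}(P_tf)$ introduced by \textsc{Borell} \cite{Borell}.

Two further steps lead to Theorem \ref{thm:path}. First, using \eqref{eq:iso} for
\emph{all} radii $R$, we show that Gaussian rearrangement turns admissible
potentials in $\Rd$ into admissible potentials for the one-dimensional problem.
Iterated in time, this proves \eqref{eq:path} when $\xi\ge\eta$. Second, we show
that any coupling $(\xi,\eta)$ can be replaced by an ordered one without
increasing $(\xi-\eta)^+$.

\paragraph{Plan of the paper.}
Section \ref{sec:prel} contains a duality lemma and the identification of
solutions with the laws of \eqref{eq:SDE}. Theorem \ref{thm:iso} is proved in
Section \ref{sec:comp}, and the rearrangement and ordering results in Section
\ref{sec:rearr}. In Section \ref{sec:proof} we prove Theorems \ref{thm:path} and
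\ref{thm:main}, the two corollaries and Proposition \ref{prop:gap}. Section
\ref{sec:rigid} deals with the equality cases.

\section{Preliminaries}\label{sec:prel}

\subsection{Kantorovich duality and stochastic domination}

For probability measures $\mu,\nu$ on Polish spaces and a continuous function
$c\ge0$, Kantorovich duality \cite[Thm.~5.10]{Villani} states that
\begin{equation}\label{eq:dual}
  \min_\omega\int c\dd\omega=\sup\Big\{\int\phi\dd\mu-\int\psi\dd\nu:\
  \phi,\psi\in C_b,\ \phi(x)-\psi(y)\le c(x,y)\Big\},
\end{equation}
the minimum being taken over the couplings of $\mu,\nu$. Two joint laws on Polish
spaces with a common marginal can be glued along that marginal
\cite[Ch.~1]{Villani}; we enlarge probability spaces accordingly. Vectors and
paths are ordered componentwise.

\begin{lemma}\label{le:dom}
Let $\Gamma$ be a nonempty, convex, weakly compact set of probability measures on
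a Polish space $S$. Let $\Theta:S\to[0,+\infty)^N$ be continuous and let $D$ be a
random vector in $[0,+\infty)^N$. Suppose that
\[
  \min_{\omega\in\Gamma}\int H\circ\Theta\dd\omega\le\E H(D)
\]
for every bounded, continuous, nondecreasing $H:[0,+\infty)^N\to[0,+\infty)$. Then
there is a random variable $U$ with law in $\Gamma$ such that $\Theta(U)\le D$
almost surely.
\end{lemma}

\begin{proof}
The quantity $\int H\circ\Theta\dd\omega-\E H(D)$ is affine and continuous in each
of $\omega$ and $H$, and the functions $H$ form a convex set. By the minimax
theorem \cite{Sion}, a single $\omega\in\Gamma$ makes it nonpositive for all $H$.
This says that $\Theta_\#\omega$ is stochastically dominated by the law of $D$. By
Strassen's theorem \cite{Strassen} these two laws have an ordered coupling, which
we glue with $\omega$.
\end{proof}

\subsection{Smooth approximations of the drift}

Let $B_n$ be the convolution of $B$ with a standard mollifier of radius $1/n$, and
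let $L_n:=\Delta-B_n\cdot\nabla$. The fields $B_n$ are smooth, satisfy
\eqref{eq:mono}, are locally bounded uniformly in $n$, and converge to $B$ a.e.
Taking $y=0$ in \eqref{eq:mono} we find a constant $K>0$, independent of $n$, such
that
\begin{equation}\label{eq:Lyap}
  LV\le KV,\quad L_nV\le KV,\qquad\text{where }V(x):=\sqrt{1+|x|^2}.
\end{equation}
Note that $|\nabla V|\le1$.

For a locally bounded Borel drift with $\langle B(x),x\rangle\ge-C(1+|x|^2)$,
equation \eqref{eq:SDE} has a nonexplosive weak solution. It is unique in law and
defines a Markov process \cite[Secs.~6.4 and 10.2]{SV}. We denote by $P_t$ and
$P^n_t$ the transition functions associated with $B$ and $B_n$. By It\^o's formula
$t\mapsto P_t(x,\cdot)$ is a solution of \eqref{eq:FP}.

If $f$ is bounded and Lipschitz, $u_n(\cdot,t):=P_t^nf$ is continuous on
$\Rd\times[0,+\infty)$, is smooth for $t>0$, and solves $\partial_tu_n=L_nu_n$.
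Driving two copies of the diffusion with the same noise gives
$|\nabla u_n(\cdot,t)|\le\e^{-\lambda t}\operatorname{Lip}(f)$.

\subsection{Representation of distributional solutions}

The next result makes \eqref{eq:summ} unnecessary. Uniqueness in the presence of a
Lyapunov function is well known, see \cite[Ch.~9]{BKRS}. We include a short proof,
which also gives the convergence of $P^n_t$. It uses the fact that, for a locally
bounded drift, every solution $\rho_t$ is absolutely continuous for a.e.\ $t$
\cite{BKR}.

\begin{prop}\label{prop:repr}
Every solution satisfies $\rho_t=\int P_t(x,\cdot)\dd\rho_0(x)$. Moreover
$P^n_tf\to P_tf$ pointwise for every bounded Lipschitz function $f$.
\end{prop}

\begin{proof}
Fix $t>0$, $\eps>0$ and a Lipschitz function $f$ with $0\le f\le1$, and let $u_n$ be
as above. Choose a smooth convex function $\vartheta\ge0$ with
$0\le\vartheta'\le1$ and $r^+-\eps\le\vartheta(r)\le r^+$, and set
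\[
  \zeta(x,s):=\vartheta\big(u_n(x,t-s)-\eps\e^{K(t-s)}V(x)\big),\qquad 0\le s\le t.
\]
This function vanishes outside the compact set $Q:=\{V\le1/\eps\}$. By the
convexity of $\vartheta$ and \eqref{eq:Lyap},
\[
  \partial_s\zeta+L\zeta\ge\vartheta'(\cdots)\,(B_n-B)\cdot\nabla u_n
  \ge-\ell\,|B_n-B|\,\mathbf 1_Q,\qquad\ell:=\e^{|\lambda|t}\operatorname{Lip}(f).
\]
We have $\zeta(\cdot,t)\le f$ and
$\zeta(\cdot,0)\ge P^n_tf-\eps-\min(1,\eps\e^{Kt}V)$. Hence \eqref{eq:weak} and weak
continuity give
\[
  \int f\dd\rho_t\ge\int P^n_tf\dd\rho_0-\eps-\int\min(1,\eps\e^{Kt}V)\dd\rho_0
  -\ell\int_0^t\!\!\int_Q|B_n-B|\dd\rho_s\dd s.
\]
The last term tends to $0$ as $n\to\infty$, by absolute continuity and bounded
convergence. Letting then $\eps\downarrow0$ we get
$\int f\dd\rho_t\ge\limsup_n\int P^n_tf\dd\rho_0$. The same inequality for $1-f$
shows that
\[
  \int f\dd\rho_t=\lim_{n\to\infty}\int P^n_tf\dd\rho_0.
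\]
For the solution $P_t(x,\cdot)$ this is the second claim. The first one then
follows by dominated convergence.
\end{proof}

\section{A comparison result for the Kolmogorov equation}\label{sec:comp}

If $u$ takes values in $(0,1)$ and solves $\partial_tu=Lu$, then $F:=\Phi^{-1}(u)$
solves
\begin{equation}\label{eq:F}
  \partial_tF=LF-F|\nabla F|^2,
\end{equation}
because $\Phi''(z)=-z\Phi'(z)$. We shall use the system
\begin{equation}\label{eq:ab}
  a'=-\lambda a-a^3,\qquad b'=-a^2b.
\end{equation}
For $\theta>0$ and $R\ge0$ it is solved by
\begin{equation}\label{eq:absol}
  a(t)=\frac{\e^{-\lambda t}}{\sqrt{\theta^2+\sigma_t^2}},\qquad
  b(t)=\frac R{\sqrt{\theta^2+\sigma_t^2}}.
\end{equation}
The function $a_t:=\e^{-\lambda t}/\sigma_t$ also solves the first equation for
$t>0$.

\begin{theorem}\label{thm:comp}
Suppose that $B$ is smooth, and let $a>0$, $b\ge0$ solve \eqref{eq:ab} on $[0,T]$.
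Let $F^1,F^2$ be bounded continuous functions on $\Rd\times[0,T]$ which are smooth
solutions of \eqref{eq:F} for $t>0$. If
\[
  F^1(x,t)-F^2(y,t)\le a(t)|x-y|-b(t)\quad\text{for all }x,y\in\Rd
\]
holds at $t=0$, then it holds for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
For $\eps,\delta\in(0,1)$ put $w(x,t):=\eps\e^{Kt}V(x)$, so that $Lw\le\partial_tw$,
and
\[
  \Psi:=F^1(x,t)-F^2(y,t)-a|x-y|+b,\qquad
  \Psi_{\eps,\delta}:=\Psi-w(x,t)-w(y,t)-\delta t.
\]
Suppose that $\Psi_{\eps,\delta}$ is positive somewhere. Then it attains its
maximum at a point $(x,y,t)$ with $t>0$ and $\Psi>0$. Translating $x$ and $y$
together we find
\[
  p:=\nabla(F^1-w)(x,t)=\nabla(F^2+w)(y,t),\qquad
  \Delta(F^1-w)(x,t)\le\Delta(F^2+w)(y,t).
\]
Moving $x$ alone we find $|p|\le a$, and $p=a(x-y)/|x-y|$ if $x\ne y$. In both cases
\eqref{eq:mono} gives
\[
  L(F^1-w)(x,t)-L(F^2+w)(y,t)\le-\langle B(x)-B(y),p\rangle\le-\lambda a|x-y|.
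\]
Since $|\nabla w|\le\eps\e^{KT}$, both $|\nabla F^1(x,t)|^2$ and $|\nabla F^2(y,t)|^2$
equal $|p|^2+O(\eps)$. By \eqref{eq:F} and \eqref{eq:ab} we obtain, with $C$
independent of $\eps$ and $\delta$,
\begin{align*}
  0\le\partial_t\Psi_{\eps,\delta}
  &\le-\lambda a|x-y|-|p|^2\big(F^1(x,t)-F^2(y,t)\big)+(\lambda a+a^3)|x-y|-a^2b
    +C\eps-\delta\\
  &=-|p|^2\Psi+(a^2-|p|^2)(a|x-y|-b)+C\eps-\delta.
\end{align*}
Now $(a^2-|p|^2)|x-y|=0$ and $(a^2-|p|^2)b\ge0$, so $\delta\le C\eps$. Therefore
$\Psi_{\eps,\delta}\le0$ whenever $C\eps<\delta$. It remains to let first $\eps$ and
then $\delta$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Let $g:=\min(\operatorname{dist}(\cdot,A),R+1)$, and for $\theta>0$ let
\[
  f^1:=\Phi\Big(\frac{\sqrt\theta-g}\theta\Big),\qquad
  f^2:=\Phi\Big(\frac{R+\sqrt\theta-g}\theta\Big).
\]
These functions are Lipschitz and take values in a compact subset of $(0,1)$.
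Since $g$ is $1$-Lipschitz, Theorem \ref{thm:comp} applies to the drift $B_n$, to
$F^j:=\Phi^{-1}(P^n_tf^j)$ and to the pair \eqref{eq:absol}. Letting $n\to\infty$ by
Proposition \ref{prop:repr} we get
\[
  \Phi^{-1}(P_tf^1(x))\le\Phi^{-1}(P_tf^2(y))
  +\frac{\e^{-\lambda t}|x-y|-R}{\sqrt{\theta^2+\sigma_t^2}}.
\]
As $\theta\downarrow0$, $f^1\to\mathbf 1_A$ and $f^2\to\mathbf 1_{A^R}$ pointwise,
and \eqref{eq:iso} follows.
\end{proof}

We record the corresponding form of the Lipschitz bound of \cite{BL,BGL}. It is
needed only for the equality cases.

\begin{cor}\label{cor:lip}
For every Borel function $f:\Rd\to[0,1]$, all $t>0$ and all $x,y\in\Rd$,
\[
  \Phi^{-1}(P_tf(x))\le\Phi^{-1}(P_tf(y))+a_t|x-y|.
\]
\end{cor}

\begin{proof}
If $f$ is Lipschitz with values in a compact subset of $(0,1)$, apply Theorem
\ref{thm:comp} to $F^1=F^2=\Phi^{-1}(P^n_tf)$ and to \eqref{eq:absol} with $R=0$ and
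$\theta$ small, and let $n\to\infty$. A general $f$ is a limit of such functions in
$L^1(P_t(x,\cdot)+P_t(y,\cdot))$.
\end{proof}

\section{Rearrangement of potentials and ordering of couplings}\label{sec:rearr}

\subsection{Gaussian rearrangement}

Given a probability measure $\mu$ and a bounded Borel function $\phi$, we define
the nondecreasing function $\phi^\mu:\R\to\R$ by
$\phi^\mu(z):=\max\{c:\mu(\phi\ge c)\ge\Phi(-z)\}$. Equivalently,
\begin{equation}\label{eq:rearr}
  \phi^\mu(z)\ge c\quad\Longleftrightarrow\quad\mu(\phi\ge c)\ge\Phi(-z).
\end{equation}
It follows that the law of $\phi^\mu$ under $\gamma$ is the law of $\phi$ under
$\mu$. It also follows that, when $\phi$ and $\mu$ depend on parameters in a Borel
way, $\phi^\mu(z)$ is jointly Borel in $z$ and the parameters.

\begin{lemma}\label{le:rearr}
Let $g:[0,+\infty)\to\R$ be nondecreasing, and let $\phi,\psi$ be bounded Borel
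functions with $\phi(x')-\psi(y')\le g(|x'-y'|)$ for all $x',y'\in\Rd$. If
$\mu=P_t(x,\cdot)$ and $\nu=P_t(y,\cdot)$ with $t>0$, then
\[
  \phi^\mu(z)-\psi^\nu(z')\le g\big((\e^{-\lambda t}|x-y|+\sigma_t(z-z'))^+\big)
  \quad\text{for all }z,z'\in\R.
\]
\end{lemma}

\begin{proof}
Set $m:=\e^{-\lambda t}|x-y|$, $R:=(m+\sigma_t(z-z'))^+$ and $c:=\phi^\mu(z)$. If
$A\subset\{\phi\ge c\}$ is compact and nonempty, then
$A^R\subset\{\psi\ge c-g(R)\}$. We apply \eqref{eq:iso} to $A$ and let $\mu(A)$
increase to $\mu(\phi\ge c)\ge\Phi(-z)$. This yields
\[
  \nu\big(\psi\ge c-g(R)\big)\ge\Phi\Big(-z+\frac{R-m}{\sigma_t}\Big)\ge\Phi(-z'),
\]
which by \eqref{eq:rearr} means $\psi^\nu(z')\ge c-g(R)$.
\end{proof}

\subsection{Ordered couplings of one-dimensional processes}

If $(\xi,\eta)$ is co-adapted, one can order it by making the two paths coalesce
when they first meet. For a general coupling this operation changes the marginal
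laws, so a different argument is required. We start with random walks. The
lattice structure of the set of paths is used in the spirit of \textsc{Holley}'s
inequality \cite{Holley}, and the averaging map below is the ``pooling of adjacent
violators'' of isotonic regression.

Let $\Omega_j$ be the set of sequences $u=(u_0,\dots,u_N)$ with $u_0=j$ and
$|u_k-u_{k-1}|=1$.

\begin{lemma}\label{le:walk}
Let $j\ge0$ be an even integer. Let $\mathbf u,\mathbf v$ be uniformly distributed
on $\Omega_j$ and $\Omega_0$, with arbitrary joint law. There are
$\tilde{\mathbf u},\tilde{\mathbf v}$, uniformly distributed on the same sets, such
that
\[
  0\le\tilde{\mathbf u}-\tilde{\mathbf v}\le(\mathbf u-\mathbf v)^+
  \quad\text{almost surely}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of couplings of the two uniform measures concentrated on
$\{u\ge v\}$. It contains the translation $u=v+j$. By Lemma \ref{le:dom} it suffices
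to prove, for a nondecreasing function $H$ on $[0,+\infty)^{N+1}$, that
\begin{equation}\label{eq:walk}
  \min_{\omega\in\Gamma}\int H(u-v)\dd\omega\le\E H\big((\mathbf u-\mathbf v)^+\big).
\end{equation}
By linear programming duality, the minimum equals the maximum of
$\E\phi(\mathbf u)-\E\psi(\mathbf v)$ over the pairs satisfying
\begin{equation}\label{eq:adm}
  \phi(u)-\psi(v)\le H(u-v)\quad\text{for all }u\in\Omega_j,\ v\in\Omega_0
  \text{ with }u\ge v.
\end{equation}
Among the maximizers we choose one with the least value of
$\sum\phi^2+\sum\psi^2$.

\Step1{an averaging map that preserves \eqref{eq:adm}.}
Fix $k\in\{1,\dots,N\}$. At most two paths agree with a given path $u$ at all
indices other than $k$. We call them $u^-\le u^+$; they may coincide. Explicitly,
\[
  u_k^-=\max(u_{k-1},u_{k+1})-1,\qquad u_k^+=\min(u_{k-1},u_{k+1})+1,
\]
with $u_{k+1}$ omitted if $k=N$. Hence $u\ge v$ implies $u^\pm\ge v^\pm$. Define
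\[
  T\phi(u):=\begin{cases}\frac12\big(\phi(u^-)+\phi(u^+)\big)
  &\text{if }\phi(u^-)>\phi(u^+),\\ \phi(u)&\text{otherwise,}\end{cases}
\]
and define $T\psi$ in the same way. We claim that $(T\phi,T\psi)$ satisfies
\eqref{eq:adm}.

Let $u\ge v$. Put $\underline u:=u^-$ if $\phi(u^-)>\phi(u^+)$, and
$\underline u:=u$ otherwise. Put $\bar v:=v^+$ if $\psi(v^-)>\psi(v^+)$, and
$\bar v:=v$ otherwise. Then
\[
  T\phi(u)=T\phi(\underline u)\le\phi(\underline u),\qquad
  T\psi(v)=T\psi(\bar v)\ge\psi(\bar v).
\]
If $\underline u_k\ge\bar v_k$, then $0\le\underline u-\bar v\le u-v$, and the claim
follows from \eqref{eq:adm} and the monotonicity of $H$. Otherwise
\[
  v_k^-\le u_k^-\le\underline u_k<\bar v_k\le v_k^+\le u_k^+ .
\]
These integers have the same parity, and $u_k^+-u_k^-$ and $v_k^+-v_k^-$ are at most
$2$. This forces $\underline u=u^-$, $\bar v=v^+$ and $u_k^\pm=v_k^\pm$. In
particular $0\le u^\pm-v^\pm\le u-v$. Since $T\phi(u^-)$ is at most the average of
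$\phi(u^\pm)$, and $T\psi(v^+)$ is at least the average of $\psi(v^\pm)$, we get
\[
  T\phi(u)-T\psi(v)\le\tfrac12\big(\phi(u^-)-\psi(v^-)\big)
  +\tfrac12\big(\phi(u^+)-\psi(v^+)\big)\le H(u-v).
\]

\Step2{$\psi$ is nondecreasing.}
The map $T$ preserves the sum of a function, and it strictly decreases the sum of
squares unless it leaves the function unchanged. By Step 1 and our choice of the
maximizer, $T\psi=\psi$. Thus $\psi(v^-)\le\psi(v^+)$ for all $v$ and all $k$.

Now let $v\le v'$ be distinct elements of $\Omega_0$. Among the indices with
$v_k<v_k'$ choose one for which $v_k$ is least. A neighbouring index $i$ with
$v_i=v_k-1$ would satisfy $v_i'\ge v_k'-1>v_i$, against this choice. So we can raise
$v_k$ by $2$, obtaining a path which is still below $v'$, without decreasing
$\psi$. After finitely many such moves we find $\psi(v)\le\psi(v')$.

\Step3{conclusion.}
For arbitrary $u\in\Omega_j$ and $v\in\Omega_0$, the componentwise minimum
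$u\wedge v$ belongs to $\Omega_0$, because $j\ge0$ is even. Therefore
\[
  \phi(u)-\psi(v)\le\phi(u)-\psi(u\wedge v)\le H\big((u-v)^+\big).
\]
Evaluating at $(\mathbf u,\mathbf v)$ and taking expectations gives \eqref{eq:walk}.
\end{proof}

\begin{prop}\label{prop:order}
Let $\xi,\eta$ be Ornstein-Uhlenbeck processes with $\xi_0=r\ge0$, $\eta_0=0$ and
arbitrary joint law. There are Ornstein-Uhlenbeck processes $\tilde\xi,\tilde\eta$
with the same starting points such that, almost surely,
\[
  0\le\tilde\xi_t-\tilde\eta_t\le(\xi_t-\eta_t)^+\quad\text{for all }t\ge0.
\]
\end{prop}

\begin{proof}
An Ornstein-Uhlenbeck process has the form $\e^{-\lambda t}\beta_{\mathsf s(t)}$,
where $\beta$ is a standard Brownian motion and
$\mathsf s(t)=2\int_0^t\e^{2\lambda s}\dd s$. If $\mathsf s(+\infty)$ is finite, we
prolong $\beta$ beyond that time with independent increments. So it is enough to
prove the statement when $\xi,\eta$ are standard Brownian motions.

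Choose even integers $j_n\ge0$ with $j_n/\sqrt n\to r$. Consider simple random walks
with $N=n^2$ steps starting from $j_n$ and $0$. Rescale them by $1/n$ in time and
$1/\sqrt n$ in space, interpolate linearly, and keep them constant after time $n$.
By Donsker's theorem, Skorokhod's representation and gluing, the rescaled walks
$\mathbf u^n,\mathbf v^n$ can be coupled with the pair $(\xi,\eta)$ so that
$\mathbf u^n\to\xi$ and $\mathbf v^n\to\eta$ in probability, locally uniformly in
time.

Lemma \ref{le:walk} gives walks $\tilde{\mathbf u}^n,\tilde{\mathbf v}^n$ with
$0\le\tilde{\mathbf u}^n-\tilde{\mathbf v}^n\le(\mathbf u^n-\mathbf v^n)^+$ at the grid
times. The same holds in between, since $\mathbf u^n-\mathbf v^n$ does not change sign
within a step. The laws of $(\tilde{\mathbf u}^n,\tilde{\mathbf v}^n,\xi,\eta)$ are
tight, because each marginal converges. Any limit point has the required
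properties.
\end{proof}

\section{Proof of Theorems \ref{thm:path} and \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
By Proposition \ref{prop:order} we may assume that $\xi\ge\eta$.

\Step1{iterated rearrangement.}
Fix times $0=t_0<t_1<\dots<t_N$ and put $\tau_k:=t_k-t_{k-1}$. Let $H\ge0$ be bounded,
continuous and nondecreasing on $[0,+\infty)^{N+1}$. Let $\phi,\psi$ be bounded
continuous functions on $(\Rd)^{N+1}$ with
\[
  \phi(x_0,\dots,x_N)-\psi(y_0,\dots,y_N)\le H(|x_0-y_0|,\dots,|x_N-y_N|).
\]
We define bounded Borel functions $\phi_k(x_0,\dots,x_k,z_{k+1},\dots,z_N)$ by
backward induction. We start from $\phi_N:=\phi$. The function $\phi_{k-1}$ is the
rearrangement of $\phi_k$ in the variable $x_k$ with respect to the measure
$P_{\tau_k}(x_{k-1},\cdot)$, all the other variables being frozen; the new real
variable is called $z_k$. We define $\psi_k(y_0,\dots,y_k,z'_{k+1},\dots,z'_N)$ in
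the same way. We claim that
\begin{equation}\label{eq:ind}
  \phi_k-\psi_k\le H(D_0,\dots,D_N),\qquad
  D_i:=\begin{cases}|x_i-y_i|&\text{if }i\le k,\\
  \big(\e^{-\lambda\tau_i}D_{i-1}+\sigma_{\tau_i}(z_i-z_i')\big)^+&\text{if }i>k.
  \end{cases}
\end{equation}
This is true for $k=N$. When the variables other than $x_k,y_k$ are frozen, the
right-hand side is a nondecreasing function of $|x_k-y_k|$. So Lemma
\ref{le:rearr} gives the passage from $k$ to $k-1$.

Rearrangement preserves integrals. Hence Fubini's theorem and the Markov property
give
\begin{equation}\label{eq:mean}
  \int\phi_0(x_0,z)\dd\gamma^{\otimes N}(z)=\E_{x_0}\phi(X_{t_0},\dots,X_{t_N}),
\end{equation}
where $\E_{x_0}$ refers to the diffusion starting from $x_0$. The same holds for
$\psi$.

\Step2{finitely many times.}
The variables $Z_k:=(\xi_{t_k}-\e^{-\lambda\tau_k}\xi_{t_{k-1}})/\sigma_{\tau_k}$ form a
standard Gaussian vector, and so do the variables $Z_k'$ built in the same way
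from $\eta$. Let $(x_0,y_0)$ be distributed according to the given coupling of
$\rho^1_0,\rho^2_0$, independently of $(\xi,\eta)$. We evaluate \eqref{eq:ind} for
$k=0$ at these random variables. Then $D_0\le r=\xi_0-\eta_0$, and since
$\xi\ge\eta$ we get $D_i\le\xi_{t_i}-\eta_{t_i}$ for all $i$ by induction.

Let $\mu^j$ be the law of $(X_{t_0},\dots,X_{t_N})$ for the initial distribution
$\rho^j_0$. Taking expectations and using \eqref{eq:mean} we obtain
\[
  \int\phi\dd\mu^1-\int\psi\dd\mu^2\le\E H(\xi_{t_0}-\eta_{t_0},\dots,\xi_{t_N}-\eta_{t_N}).
\]
By \eqref{eq:dual}, the hypothesis of Lemma \ref{le:dom} holds when $\Gamma$ is the
set of couplings of $\mu^1,\mu^2$, $\Theta=(|x_i-y_i|)_i$ and
$D=(\xi_{t_i}-\eta_{t_i})_i$. Gluing with the laws of the whole trajectories, we find
$X^1,X^2$ with the required laws and satisfying \eqref{eq:path} at the times
$t_0,\dots,t_N$.

\Step3{all times.}
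Let $\mathcal K_n$ be the set of joint laws of $X^1$, $X^2$ and $(\xi,\eta)$ on the
space of continuous paths which have the three prescribed marginals and satisfy
\eqref{eq:path} at the times $k2^{-n}\le n$. These sets are tight, weakly closed and
decreasing in $n$, and they are nonempty by Step 2. Hence they have a common
element. By continuity of the paths, it satisfies \eqref{eq:path} for all $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:repr}, $\rho^j_t$ is the law at time $t$ of the diffusion
with initial distribution $\rho^j_0$.

\Step1{initial data at distance at most $r$.}
Suppose that $\rho^1_0,\rho^2_0$ have a coupling concentrated on
$\{|x_1-x_2|\le r\}$. By gluing, any pair $(Z,Z')$ in \eqref{eq:G} extends to a
coupling of Ornstein-Uhlenbeck processes with $\xi_t=\e^{-\lambda t}r+\sigma_tZ$ and
$\eta_t=\sigma_tZ'$. Theorem \ref{thm:path} then gives
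\begin{equation}\label{eq:bdd}
  \Cost h{\rho^1_t}{\rho^2_t}\le G_th(r).
\end{equation}
Take in particular $d=1$, $B(x)=\lambda x$ and the data $\delta_{r'},\delta_0$ with
$0\le r'\le r$. We obtain $G_th(r')\le G_th(r)$.

\Step2{general initial data.}
Let $\omega$ be a coupling of $\rho^1_0,\rho^2_0$ and let $\eps>0$. Let $(q_i)$
enumerate the nonnegative rationals together with the countably many
discontinuity points of the monotone map $G_th:[0,+\infty)\to[0,+\infty]$. The
intervals
\[
  \{r\in[0,q_i]:G_th(q_i)\le G_th(r)+\eps\}
\]
cover $[0,+\infty)$. Choose disjoint Borel subsets $I_i$ of them with the same
union. Write $\omega=\sum_ic_i\omega_i$, where $\omega_i$ is a probability measure
concentrated on $\{|x_1-x_2|\in I_i\}$ and terms with $c_i=0$ are dropped. We apply
\eqref{eq:bdd} with $r=q_i$ to the marginals of each $\omega_i$. Since the evolution
is linear and a mixture of couplings is a coupling of the mixtures,
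\[
  \Cost h{\rho^1_t}{\rho^2_t}\le\sum_ic_i\,G_th(q_i)
  \le\int G_th(|x_1-x_2|)\dd\omega+\eps.
\]
This proves \eqref{eq:main}.

\Step3{optimality.}
If $B(x)=\lambda x$ and $\rho^j_0=\delta_{x_j}$, then $\rho^j_t$ is Gaussian with mean
$\e^{-\lambda t}x_j$ and covariance $\sigma_t^2I$. Projecting any coupling onto a line
containing the two means, we find
$\Cost h{\rho^1_t}{\rho^2_t}\ge G_th(|x_1-x_2|)$. The last assertion of the theorem
follows.
\end{proof}

\begin{remark}
Apart from the identification of $\rho_t$, the proofs of \eqref{eq:path} and
\eqref{eq:main} use only that $P_t$ is the transition function of a Markov process
with continuous paths in a complete separable metric space, and that it
satisfies \eqref{eq:iso}. By \cite[(18)--(19)]{BGL}, both results therefore hold for
the diffusion generated by $\Delta-\nabla U\cdot\nabla$ on a complete connected
Riemannian manifold, with $U$ smooth and $\mathrm{Ric}+\mathrm{Hess}\,U\ge\lambda$. We
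do not address the improvements that a dimension bound gives in \cite{KS}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For a), take $Z=Z'$ in \eqref{eq:G}. Estimate \eqref{eq:NPS} is then
\eqref{eq:main} for the cost $h_{\lambda t}$.

For b), if $h$ is convex then so is $h(|\cdot|)$, and Jensen's inequality gives
$G_th(r)\ge h(\e^{-\lambda t}r)$. If $h$ is not convex, there are $0<c\le m$ with
\begin{equation}\label{eq:nonconvex}
  h(m-c)+h(m+c)<2h(m).
\end{equation}
Let $\alpha$ be $p$ times the Lebesgue measure on $[0,1]$, and let $\alpha'$ be its
translate by $c/\sigma_t$. Choose $p>0$ so small that $\alpha+\alpha'\le\gamma$.
Exchange $\alpha$ and $\alpha'$ by translation, and leave the rest of $\gamma$ in
place. For this coupling $\sigma_t(Z-Z')$ takes the values $-c,0,c$ with
probabilities $p,1-2p,p$. Hence $G_th(\e^{\lambda t}m)<h(m)$.

For c), center the two Gaussian measures at $\pm m/2$. Leaving their common part in
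place and reflecting the rest about $0$ gives the inequality $\le$. The function
$f(u):=\frac12\operatorname{sgn}(u)h(2|u|)$ satisfies $|f(u)-f(v)|\le h(|u-v|)$: this
follows from concavity if $uv\le0$, and from subadditivity otherwise. Integrating
$f$ against the difference of the two densities gives the inequality $\ge$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:meet}]
We apply Theorem \ref{thm:path} with $\lambda=0$. Let $f$ be the piecewise linear
function with nodes $f(0)=0$, $f(r^2)=r/\sqrt3$ and $f(3r^2)=-r/\sqrt3$, constant
afterwards. Then $\int|f'|^2\dd t=1$. A standard Brownian motion can thus be written
as $\beta=Zf+\hat\beta$, where $Z=\int f'\dd\beta$ is standard Gaussian and
independent of $\hat\beta$.

Let $Z':=\Phi^{-1}\big(\Phi(Z)+\frac12\bmod1\big)$. Then $\beta':=Z'f+\hat\beta$ is a
Brownian motion too. Since $\Phi'\le1/\sqrt{2\pi}$, we have $|Z-Z'|\ge\sqrt{\pi/2}$.
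For $\xi:=r+\sqrt2\beta$ and $\eta:=\sqrt2\beta'$, the difference
$\xi-\eta=r+\sqrt2(Z-Z')f$ is at most $r(1-\sqrt{\pi/3})<0$ at one of the times
$r^2$, $3r^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
The formula for $h$ defines an increasing function on the whole of $\R$, and
\[
  h(\pi+u)=h(\pi)+2u+\e^{-4t}v(u,t),\qquad v(u,s):=\e^{4s}|\sin u|-|u|.
\]
Since $v(\pm\pi,t)<0$, \eqref{eq:nonconvex} holds with $m=c=\pi$. As we have seen,
this implies $G_th(\pi)<h(\pi)$.

For a co-adapted coupling, $M_s:=\langle X^1_s-X^2_s,x_1-x_2\rangle/\pi-\pi$ is a
continuous martingale with $M_0=0$ and $\mathrm d\langle M\rangle_s\le8\dd s$. For
$s\ge0$ we have, in the sense of distributions,
\[
  \partial_u^2v\ge-\e^{4s}|\sin u|=-\tfrac14\partial_sv,\qquad\partial_sv\ge0,
\]
because the convex kink of $\e^{4s}|\sin u|$ at $0$ compensates the concave kink of
$-|u|$. Mollifying in $u$ and applying It\^o's formula we get
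$\E\,v(M_t,t)\ge v(0,0)=0$. Hence
$\E\,h(|X^1_t-X^2_t|)\ge\E\,h(\pi+M_t)\ge h(\pi)$.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

We write $\mu:=P_t(x_1,\cdot)$, $\nu:=P_t(x_2,\cdot)$, $r:=|x_1-x_2|$ and
$m:=\e^{-\lambda t}r$.

If \eqref{eq:split} holds, then $\Pi X$ solves a linear stochastic equation in $E$,
since the law of $X_s$ is absolutely continuous for a.e.\ $s$. As $J$ is
skew-symmetric, $\Pi_\#\mu$ and $\Pi_\#\nu$ are Gaussian measures on $E$ with
covariance $\sigma_t^2I$ and with means at distance $m$. Projecting onto a line we
get $\Cost h\mu\nu\ge G_th(r)$, so equality holds.

Conversely, suppose that $\Cost h\mu\nu=G_th(r)$. We first reduce to an equality in
Corollary \ref{cor:lip}. We then use a strong maximum principle, an approach to
equality cases of Gaussian inequalities developed by \textsc{Shenfeld} and
\textsc{van Handel} \cite{SvH}.

\Step1{there is a Borel function $f:\Rd\to[0,1]$ such that
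$F(\cdot,s):=\Phi^{-1}(P_sf)$ is finite for all $s>0$ and}
\begin{equation}\label{eq:sat}
  F(x_1,t)-F(x_2,t)=a_t|x_1-x_2|.
\end{equation}
For $z\in\R$ define $\ell(z)$ by
\[
  \Phi(-\ell(z))=\min\Big\{\int f\dd\nu:\ 0\le f\le1,\ \int f\dd\mu\ge\Phi(-z)\Big\}.
\]
The minimum is attained, by weak$^*$ compactness in $L^\infty(\mu+\nu)$. The function
$\ell$ is nondecreasing. Constant functions $f$ and Corollary \ref{cor:lip} show
that $z\le\ell(z)\le z+m/\sigma_t$.

Let $\phi,\psi\in C_b(\Rd)$ satisfy $\phi(x)-\psi(y)\le h(|x-y|)$. By \eqref{eq:rearr}
we have $\phi^\mu(z)\le\phi^\nu(\ell(z))$. Lemma \ref{le:rearr} with $x=y=x_2$ then
gives
\[
  \phi^\mu(z)-\psi^\nu(z')\le h\big(\sigma_t(\ell(z)-z')^+\big).
\]
Let $(Z,Z')$ attain the infimum $G_th(r)$, which is at most $h(m)<+\infty$. By
\eqref{eq:dual},
\[
  \Cost h\mu\nu\le\E\,h\big(\sigma_t(\ell(Z)-Z')^+\big)
  \le\E\,h\big(|m+\sigma_t(Z-Z')|\big)=G_th(r).
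\]
The variable $m+\sigma_t(Z-Z')$ has mean $m>0$, so it is positive with positive
probability. If $\ell(z)<z+m/\sigma_t$ for all $z$, the second inequality would
therefore be strict. Thus $\ell(z)=z+m/\sigma_t$ for some $z$. For the corresponding
minimizer $f$, the value $F(x_2,t)$ is finite, and Corollary \ref{cor:lip} gives
\eqref{eq:sat}.

By the same corollary, for each $s>0$ either $F(\cdot,s)$ is finite and
$a_s$-Lipschitz, or $P_sf$ is identically $0$ or identically $1$. The semigroup
property and $0<P_tf<1$ exclude the second alternative.

\Step2{$|\nabla F(x,s)|=a_s$ for all $x\in\Rd$ and $0<s\le t$.}
Fix $s_0\in(0,t)$. For $s>s_0$ let $u_n(\cdot,s):=P^n_{s-s_0}P_{s_0}f$ and
$F_n:=\Phi^{-1}(u_n)$. We apply Theorem \ref{thm:comp} from the time $s_0$, with
$b=0$ and $a(s)=a_s$, to bounded truncations of the datum $F(\cdot,s_0)$. Removing
the truncation we get $|\nabla F_n(\cdot,s)|\le a_s$.

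The function $P_{s_0}f$ is Lipschitz, so $u_n(\cdot,s)\to P_sf$ pointwise by
Proposition \ref{prop:repr}. The drifts $B_n$ are locally bounded uniformly in $n$.
Hence the interior $L^p$ estimates \cite[Ch.~VII]{Lieberman} bound $u_n$ in
$W^{2,1}_{p,\mathrm{loc}}(\Rd\times(s_0,+\infty))$ for every $p<\infty$. It follows that
$F_n\to F$ and $\nabla F_n\to\nabla F$ locally uniformly for $s>s_0$, that
$F\in W^{2,1}_{p,\mathrm{loc}}$, and that $F$ satisfies \eqref{eq:F} a.e.

Put $q_n:=|\nabla F_n|^2$. Differentiating \eqref{eq:F} and using
$\langle\mathrm DB_n\,v,v\rangle\ge\lambda|v|^2$, we obtain
\[
  \partial_sq_n\le L_nq_n-2F_n\nabla F_n\cdot\nabla q_n-2\lambda q_n-2q_n^2.
\]
By \eqref{eq:ab}, the nonnegative function $w_n:=1-q_n/a_s^2$ therefore satisfies
\[
  \partial_sw_n\ge\Delta w_n-(B_n+2F_n\nabla F_n)\cdot\nabla w_n-2q_nw_n.
\]
The coefficients are locally bounded uniformly in $n$. For every compact set
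$Q\subset\Rd\times(s_0,t)$, the weak Harnack inequality for nonnegative
supersolutions \cite[Ch.~VI]{Lieberman} thus gives
\[
  \int_Qw_n\dd x\dd s\le C_Q\,w_n(x_1,t),
\]
with $C_Q$ independent of $n$. Since $F(\cdot,t)$ is $C^1$ and $a_t$-Lipschitz,
\eqref{eq:sat} forces $\nabla F(x_1,t)=a_t(x_1-x_2)/r$. Hence $w_n(x_1,t)\to0$, and
$|\nabla F|=a_s$ a.e.\ on $Q$. The claim follows, because $Q$ and $s_0$ are arbitrary
and $\nabla F$ is continuous.

\Step3{the structure of $B$.}
A function $g\in C^1(\Rd)$ with $|\nabla g|\equiv1$ is affine. Indeed, $g$ is
$1$-Lipschitz and grows at unit rate along any integral curve of $\nabla g$. Such a
curve through $0$ is therefore a line $\R e$ with $|e|=1$. Letting $\tau\to+\infty$ in
\[
  \tau-|x-\tau e|\le g(x)-g(0)\le|x+\tau e|-\tau
\]
gives $g(x)=g(0)+\langle e,x\rangle$.

By Step 2 we thus have $F(x,s)=a_s\langle e_s,x\rangle+c_s$ for $0<s\le t$, with
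$|e_s|=1$ and $e_t=(x_1-x_2)/r$. The functions $e_s,c_s$ are locally absolutely
continuous, since $F\in W^{2,1}_{p,\mathrm{loc}}$. We insert this expression in
\eqref{eq:F} and use \eqref{eq:ab}. For $s$ in a set $S\subset(0,t)$ of full measure
there is a constant $k_s$ such that
\[
  \langle B(x)-\lambda x,e_s\rangle=-\langle e_s',x\rangle+k_s
  \quad\text{for a.e.\ }x\in\Rd.
\]
Let $E$ be the span of $\{e_s:s\in S\}$. By continuity it contains every $e_s$, and
hence also $x_1-x_2$ and every $e_s'$ with $s\in S$. Choosing a basis of $E$ among
the $e_s$, $s\in S$, we obtain \eqref{eq:split} for some linear map $J:E\to E$.
Moreover $\langle Je_s,e_s\rangle=-\langle e_s',e_s\rangle=0$ for all $s\in S$.

Given $v\in E$, apply \eqref{eq:mono} to two points $x$ and $x+v$ at which
\eqref{eq:split} holds. This gives $\langle Jv,v\rangle\ge0$. So $J+J^*$ is
nonnegative, and its quadratic form vanishes on a set spanning $E$. Therefore
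$J+J^*=0$.

\Step4{general initial data.}
By \eqref{eq:dual} and Corollary \ref{cor:lip}, the function
$c(x_1,x_2):=\Cost h{P_t(x_1,\cdot)}{P_t(x_2,\cdot)}$ is a supremum of continuous
functions, so it is lower semicontinuous. In particular so is $G_th$, and
$\Cost{G_th}{\rho^1_0}{\rho^2_0}$ is attained by a coupling $\omega$. If
$\rho^1_0\ne\rho^2_0$, then $\omega$ charges $\{x_1\ne x_2\}$. If no subspace
$E\neq\{0\}$ satisfies \eqref{eq:split}, we have shown that
$c(x_1,x_2)<G_th(|x_1-x_2|)$ on this set. Using \eqref{eq:dual} and Proposition
\ref{prop:repr} we conclude that
\[
  \Cost h{\rho^1_t}{\rho^2_t}\le\int c\dd\omega<\int G_th(|x_1-x_2|)\dd\omega
  =\Cost{G_th}{\rho^1_0}{\rho^2_0}
\]
whenever the last quantity is finite. \qed

\begin{thebibliography}{99}
\small
\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Gradient flows in metric
spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.
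\bibitem{BGL} D.~Bakry, I.~Gentil, M.~Ledoux, On Harnack inequalities and optimal
transportation, \emph{Ann. Sc. Norm. Super. Pisa} 14 (2015); arXiv:1210.4650.
\bibitem{BL} D.~Bakry, M.~Ledoux, L\'evy-Gromov's isoperimetric inequality for an
infinite dimensional diffusion generator, \emph{Invent. Math.} 123 (1996), 259--281.
\bibitem{BKR} V.~I.~Bogachev, N.~V.~Krylov, M.~R\"ockner, On regularity of
transition probabilities and invariant measures of singular diffusions under
minimal conditions, \emph{Comm. Partial Differential Equations} 26 (2001),
2037--2080.
\bibitem{BKRS} V.~I.~Bogachev, N.~V.~Krylov, M.~R\"ockner, S.~V.~Shaposhnikov,
\emph{Fokker-Planck-Kolmogorov equations}, AMS, 2015.
\bibitem{Borell} C.~Borell, The Ehrhard inequality, \emph{C. R. Acad. Sci. Paris,
Ser. I} 337 (2003), 663--666.
\bibitem{Brezis} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de
contractions dans les espaces de Hilbert}, North-Holland, 1973.
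\bibitem{Eberle} A.~Eberle, Reflection couplings and contraction rates for
diffusions, \emph{Probab. Theory Related Fields} 166 (2016), 851--886.
\bibitem{FP} N.~Fournier, B.~Perthame, Monge-Kantorovich distance for PDEs: the
coupling method, arXiv:1903.11349.
\bibitem{Holley} R.~Holley, Remarks on the FKG inequalities, \emph{Comm. Math.
Phys.} 36 (1974), 227--231.
\bibitem{HS} E.~P.~Hsu, K.-T.~Sturm, Maximal coupling of Euclidean Brownian motions,
\emph{Commun. Math. Stat.} 1 (2013), 93--104.
\bibitem{KS} K.~Kuwada, K.-T.~Sturm, Monotonicity of time-dependent transportation
costs and coupling by reflection, \emph{Potential Anal.} 39 (2013); arXiv:1204.3232.
\bibitem{Lieberman} G.~M.~Lieberman, \emph{Second order parabolic differential
equations}, World Scientific, 1996.
\bibitem{LR} T.~Lindvall, L.~C.~G.~Rogers, Coupling of multidimensional diffusions
by reflection, \emph{Ann. Probab.} 14 (1986), 860--872.
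\bibitem{Manita} O.~A.~Manita, Estimates for transportation costs along solutions to
Fokker-Planck-Kolmogorov equations with dissipative drifts, \emph{Rend. Lincei Mat.
Appl.} 28 (2017), 601--618; arXiv:1507.04014.
\bibitem{NPS} L.~Natile, M.~A.~Peletier, G.~Savar\'e, Contraction of general
transportation costs along solutions to Fokker-Planck equations with monotone
drifts, \emph{J. Math. Pures Appl.} 95 (2011), 18--35; arXiv:1002.0088.
\bibitem{Porretta} A.~Porretta, Decay rates of convergence for Fokker-Planck
equations with confining drift, arXiv:2210.11090.
\bibitem{SvH} Y.~Shenfeld, R.~van Handel, The equality cases of the Ehrhard-Borell
inequality, \emph{Adv. Math.} 331 (2018); arXiv:1709.00061.
\bibitem{Sion} M.~Sion, On general minimax theorems, \emph{Pacific J. Math.} 8
(1958), 171--176.
\bibitem{Strassen} V.~Strassen, The existence of probability measures with given
marginals, \emph{Ann. Math. Statist.} 36 (1965), 423--439.
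\bibitem{SV} D.~W.~Stroock, S.~R.~S.~Varadhan, \emph{Multidimensional diffusion
processes}, Springer, 2006.
\bibitem{Sturm} K.-T.~Sturm, Metric measure spaces with variable Ricci bounds and
couplings of Brownian motions, arXiv:1405.0459.
\bibitem{Villani} C.~Villani, \emph{Optimal transport. Old and new}, Springer, 2009.
\end{thebibliography}

\end{document}
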